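# A short proof of Swenson's bootstrapping theorem for convergence groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson proved that a group acting on a Peano continuum with no cut points and no essential map to the circle is a convergence group, provided it preserves a null, fine family of continua and the stabilizer of each member acts on that member as a convergence group. We give a short, self-contained proof. It also shows that the members need not be connected and that one stabilizer suffices.

## 1. Introduction

A *Peano continuum* is a compact, connected, locally connected metric space $(X,d)$. It has *no cut points* if $X\setminus\{x\}$ is connected for every $x$. A map is *essential* if it is not homotopic to a constant. A closed set $W$ *separates* $x$ from $y$ if $x$ and $y$ lie in different components of $X\setminus W$.

A family $\mathcal A$ of closed subsets of $X$, called its *members*, is

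- *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$;
- *fine* if any two distinct points of $X$ are separated by a finite union of members.

For sets $C_i$, write $C_i\to p$ if each neighbourhood of $p$ contains $C_i$ for all large $i$. A sequence of homeomorphisms $(g_i)$ is a *convergence sequence* if there are points $n,p$ such that $g_iC\to p$ for every compact set $C$ not containing $n$. A group *acts as a convergence group* if every sequence of distinct elements has a convergence subsequence. This notion is due to Gehring and Martin [2].

The one-point space is a trivial case, so we assume the following throughout.

> **Standing hypothesis.** $X$ is a Peano continuum with more than one point, with no cut points, and with no essential map to the circle. $\mathcal A$ is a null and fine family of closed subsets of $X$. $G$ is a group acting on $X$ by homeomorphisms and preserving $\mathcal A$.

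### The known result

**Swenson's theorem** [8, Main Theorem]. *Suppose that every $A\in\mathcal A$ is connected and that $\operatorname{Stab}(A)$ acts on $A$ as a convergence group for every $A\in\mathcal A$. Then $G$ acts on $X$ as a convergence group.*

The only proof I know of is the original one, which has four stages.

1. It constructs "crossing sequences" of members avoiding prescribed points, in three cases.
2. By a further case analysis, using results of Tukia, it matches attracting and repelling points on different members [8, Lemma 10 to Corollary 14].
3. It deduces that each stabilizer acts as a convergence group on all of $X$ [8, Theorem 15].
4. It applies the main theorem of the earlier paper [7] to pass from the stabilizers to $G$.

### What is new

We replace these stages by one statement, which does not mention stabilizers.

**Theorem 1.** *Let $(g_i)$ be a sequence in $G$. Suppose there are points $a_i\to a$ and $b_i\to b$ with $a\ne b$ and $d(g_ia_i,g_ib_i)\to0$. Then $(g_i)$ has a convergence subsequence.*

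A stabilizer is needed only to supply one such pair of points, so the dynamics on different members never have to be compared. This gives a stronger form of Swenson's theorem.

**Theorem 2.** *Suppose that, for one member $A$ with at least three points, $\operatorname{Stab}(A)$ acts on $A$ as a convergence group. Then $G$ acts on $X$ as a convergence group.*

To prove Theorem 1 we cover $X$ by two closed sets: roughly, the points that go to the common limit of $g_ia_i$ and $g_ib_i$, and the points that go elsewhere. These sets share at most one point. Since $X$ has no cut points, the second set is at most a point.

Sections 2–4 contain the complete proofs of Theorems 1 and 2 and of Swenson's theorem. Beyond elementary point-set topology they use two textbook facts:

- the nonempty closed subsets of a compact metric space form a compact space in the Hausdorff metric;
- a null-homotopic map to the circle lifts to $\mathbb R$.

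Section 5 records two by-products and is not part of the proof.

**Credit for ideas.** Fact (F3) below, and its use along a chain of members, come from the proof of [8, Lemma 10]. The use of a non-cut point in step (c) and the pigeonhole step of Section 4 appear in [7]. The study of convergence actions through limits of graphs follows Gerasimov [3]. The last paragraph of the proof of Lemma 3 is the classical unicoherence argument of Borsuk and Eilenberg; see [1]. Everything we need from these sources is proved here.

## 2. Connected separators

We begin with three elementary facts.

**(F1)** *If $W$ is closed, the components of $X\setminus W$ are open and their boundaries lie in $W$. In particular, if $W$ separates $x$ from $y$, it separates every point near $x$ from every point near $y$.*

This is local connectedness.

**(F2)** *Any two points of $X\setminus\{p\}$ lie in a connected open set whose closure misses $p$.*

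Such open sets cover the connected space $X\setminus\{p\}$, so a finite chain of them joins the two points. Take the union of the chain.

**(F3)** *If $A_i\in\mathcal A$, $z\notin A_i$ for all large $i$, and $d(z,A_i)\to0$, then $A_i\to z$.*

Members are closed, so none occurs infinitely often in the sequence. By nullity, $\operatorname{diam}A_i\to0$.

**Lemma 3.** *Let $x,y,q\in X$ with $x\neq y$. Then $x$ is separated from $y$ by a closed connected set $W$ that is covered by finitely many members, none containing $q$.*

*Proof.* Exchanging $x$ and $y$ if necessary, assume $x\ne q$. Let $Z$ be the closure of
$$\{y\}\cup\bigcup\{A\in\mathcal A:\ q\in A,\ x\notin A\}.$$
By (F3), $x\notin Z$. For each $z\in Z$, choose a finite union of members $S_z$ separating $x$ from $z$, and let $O_z$ be the component of $z$ in $X\setminus S_z$. Finitely many of the open sets $O_z$ cover $Z$. Let $S$ be the union of the corresponding sets $S_z$, and let $U$ be the component of $x$ in $X\setminus S$.

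The set $U$ misses each chosen $O_z$, so $\overline U\cap Z=\emptyset$. The members making up $S$ cover $\partial U$ and do not contain $x$. Those that contain $q$ therefore lie in $Z$ and miss $\partial U$. So $\partial U$ is covered by finitely many members not containing $q$.

Let $V$ be the component of $y$ in $X\setminus\overline U$, and put
$$W=\partial V=\overline V\cap(X\setminus V).$$
Then $W\subset\partial U$, and $W$ separates $x$ from $y$. The set $\overline V$ is connected. So is $X\setminus V$: it is the union of $\overline U$ and the other components of $X\setminus\overline U$, each of which has a boundary point in $\overline U$.

Suppose that $W$ is disconnected. Then there is a continuous $u\colon X\to\mathbb R$ with $u(W)=\{0,1\}$. The function $u$ on $\overline V$ and the function $-u$ on $X\setminus V$ agree modulo $2$ on $W$, so together they define a continuous map $X\to\mathbb R/2\mathbb Z$. This map is not essential, so it lifts to a continuous $\varphi\colon X\to\mathbb R$. Now $\varphi-u$ takes values in $2\mathbb Z$ on the connected set $\overline V$, so it is constant there. Likewise $\varphi+u$ is constant on $X\setminus V$. Hence $u$ is constant on $W$, a contradiction. ∎

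## 3. Proof of Theorem 1

Pass to a subsequence such that

- $g_ia_i$ and $g_ib_i$ converge to a point $p$;
- $g_i^{-1}p$ converges to a point $q$;
- the graphs of the $g_i$ converge in the Hausdorff metric to a closed set $R\subset X\times X$.

Thus $(x,x')\in R$ if and only if there are points $x_i\to x$ with $g_ix_i\to x'$. Passing to a further subsequence does not change $R$. Put
$$L=\{x:(x,p)\in R\},\qquad N=\{x:(x,x')\in R\text{ for some }x'\ne p\}.$$
The set $L$ is closed and contains $a$ and $b$. Also $L\cup N=X$, since every sequence $(g_ix)$ has a convergent subsequence.

**Claim.** *The set $L\cap\overline N$ has at most one point.*

Suppose that it contains distinct points $x$ and $y$. By Lemma 3 they are separated by a closed connected set $W\subset A_1\cup\dots\cup A_k$, where the $A_j$ are members not containing $q$. We may assume that each $A_j$ meets $W$.

**(a) We have $d(p,g_iW)\to0$.** Since $x,y\in L$, there are $x_i\to x$ and $y_i\to y$ with $g_ix_i\to p$ and $g_iy_i\to p$. By (F1), $g_iW$ separates $g_ix_i$ from $g_iy_i$ for large $i$. So each connected neighbourhood of $p$ meets $g_iW$ for all large $i$.

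**(b) Along a subsequence, $g_iW\to p$.** Since $g_i^{-1}p\to q$, none of $g_iA_1,\dots,g_iA_k$ contains $p$ when $i$ is large. By (a), after passing to a subsequence, $d(p,g_iA_j)\to0$ for one fixed $j$. By (F3), $g_iA_j\to p$. If $A_l$ meets $A_j$, then $d(p,g_iA_l)\to0$, so (F3) gives $g_iA_l\to p$ as well. Because $W$ is connected, repeating this reaches all of $A_1,\dots,A_k$.

**(c) This is impossible.** Since $x,y\in\overline N$, (F1) shows that $W$ separates two points $s,t\in N$. Choose $s_i\to s$ and $t_i\to t$ with $g_is_i\to s'\neq p$ and $g_it_i\to t'\neq p$. By (F2), $s'$ and $t'$ lie in a connected open set $O$ with $p\notin\overline O$. For large $i$, the connected set $g_i^{-1}O$ contains $s_i$ and $t_i$, and by (b) it misses $W$. But by (F1), $W$ separates $s_i$ from $t_i$ for large $i$. This contradiction proves the Claim.

Choose a point $n$ with $L\cap\overline N\subset\{n\}$. The connected space $X\setminus\{n\}$ is the disjoint union of the relatively closed sets $L\setminus\{n\}$ and $\overline N\setminus\{n\}$. The first contains $a$ or $b$, so the second is empty. Thus $N\subset\{n\}$.

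Finally, let $C$ be a compact set with $g_iC\not\to p$. Along a subsequence there are $c_i\in C$ with $c_i\to c\in C$ and $g_ic_i\to c'\ne p$. Then $c\in N$, so $n\in C$. Hence $g_iC\to p$ for every compact $C$ not containing $n$. ∎

## 4. Proofs of Theorem 2 and Swenson's theorem

*Proof of Theorem 2.* Let $(g_i)$ be a sequence of distinct elements of $G$. By Theorem 1, it suffices to find points $a\neq b$ with $d(g_ia,g_ib)\to0$ along a subsequence. We may assume that the members $g_iA$ are all distinct or all equal.

If they are distinct, their diameters tend to $0$ by nullity, and any two points of $A$ will do.

If they are equal, the elements $g_1^{-1}g_i$ are distinct and lie in $\operatorname{Stab}(A)$. So a subsequence is a convergence sequence on $A$. Since $A$ has at least three points, there are distinct $a,b\in A$ such that $g_1^{-1}g_ia$ and $g_1^{-1}g_ib$ have the same limit along this subsequence. Then so do $g_ia$ and $g_ib$. ∎

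*Proof of Swenson's theorem.* Take any set $W$ given by Lemma 3. It is connected and separates $X$, which has no cut points, so it is infinite. Since finitely many members cover $W$, some member is infinite. Apply Theorem 2 to that member. ∎

## 5. Two by-products

In this section we assume nothing about stabilizers. By compactness of $X$, Theorem 1 can be restated as follows.

$(*)$ *If a sequence $(g_i)$ in $G$ has no convergence subsequence, then $(g_i^{-1})$ is equicontinuous.*

It follows that the stabilizer hypothesis serves only to ensure discreteness.

**Corollary 4.** *$G$ acts on $X$ as a convergence group if and only if no sequence of distinct elements of $G$ converges uniformly to the identity.*

*Proof.* Since $X$ is infinite, a sequence converging to the identity has no convergence subsequence. Conversely, suppose that a sequence $(g_i)$ of distinct elements has no convergence subsequence. By $(*)$ and the Arzelà–Ascoli theorem, we may assume that $(g_i^{-1})$ is uniformly Cauchy. Then $g_j^{-1}g_i$ tends uniformly to the identity as $i,j\to\infty$. Choose $j=j(i)>i$ inductively so that these elements are distinct. ∎

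Swenson's motivating case was that of spheres. Say that a connected manifold has the *Hilbert–Smith property* if every second countable, locally compact Hausdorff group acting faithfully and continuously on it is a Lie group. This holds in dimension $2$ [4] and in dimension $3$ [6]. A proof in all dimensions is announced in the preprint [5].

**Corollary 5.** *Suppose in addition that $X$ is a closed manifold with the Hilbert–Smith property, for example $S^2$ or $S^3$, and that $G$ acts faithfully. Then $G$ acts on $X$ as a convergence group.*

*Proof.* Let $H$ be the closure of $G$ in $\operatorname{Homeo}(X)$, with the uniform topology. Choose $\varepsilon>0$ so that $X$ has three points pairwise more than $2\varepsilon$ apart. The set
$$\{g\in G:\ \sup\nolimits_x d(gx,x)<\varepsilon\}$$
is closed under inversion and contains no convergence sequence. By $(*)$ it is equicontinuous, so its closure in $H$ is compact. Thus $H$ is locally compact, and hence a Lie group. Let $H^0$ be its identity component.

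Let $A$ be a member with more than one point. By nullity, $A$ is isolated in $\mathcal A$ for the Hausdorff metric. So every element of $G$ close enough to the identity preserves $A$, and the same then holds in $H$. Therefore $H^0$ preserves $A$.

Given $x\in X$, choose $y_k\to x$ with $y_k\ne x$. Lemma 3, with $q=x$, gives connected sets $W_k$ separating $x$ from $y_k$, each covered by finitely many members missing $x$. Since $W_k$ has no isolated points, we may discard one-point members from these covers. Local connectedness gives $d(x,W_k)\to0$. By (F3), there are members $A_k\to x$, each with more than one point. As $H^0$ preserves every $A_k$, it fixes $x$.

So $H^0$ is trivial, $H$ is discrete, and Corollary 4 applies. ∎
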